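\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt
\vrule height .3pt width 5pt depth 0pt}}\nolimits}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{lemma}[Teo]{Lemma}
\newtheorem{prop}[Teo]{Proposition}
\newtheorem{Q}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
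\theoremstyle{remark}
\newtheorem{rem}[Teo]{Remark}

\title{Steady planar Euler flows and the local energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bounded weak solutions of the steady incompressible Euler equations in two dimensions which satisfy the local energy inequality. We construct one for which the inequality is strict, so that anomalous dissipation occurs in a flow which is both planar and independent of time. We also prove that the solutions which satisfy the local energy \emph{equality} are weakly dense among all bounded divergence free fields on the torus. Both results rest on the fact that a smooth and bounded equilibrated stress can be replaced by a bounded system of eddies obeying Bernoulli's law. In the opposite direction we show that, if one component of the velocity is uniformly positive, then no energy is dissipated and the pressure is H\"older continuous. Some open questions are collected at the end.
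\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an open subset of $\R^2$ or the torus $\T^2=\R^2/\Z^2$. The velocity $u:\Omega\to\R^2$ and the pressure $p:\Omega\to\R$ of an ideal fluid in steady motion satisfy
\begin{equation}\label{e:euler}
\dv (u\otimes u)+\nabla p=0\,,\qquad \dv u=0\, .
\end{equation}
The function $H:=\frac12|u|^2+p$ is called the \emph{head} of the flow.

\begin{Def}
A pair $(u,p)\in L^\infty\times L^1_{loc}$ is a \emph{weak solution} if \eqref{e:euler} holds in the sense of distributions, and it is a \emph{bounded} weak solution if in addition $p\in L^\infty$. Its \emph{dissipation} is the distribution
\begin{equation}\label{e:mu}
\mu:=-\dv (Hu)\, .
\end{equation}
The solution is \emph{admissible} if $\mu\geq 0$ and \emph{conservative} if $\mu=0$.
\end{Def}

Smooth solutions are conservative: this is Bernoulli's law, according to which $H$ is constant along streamlines. The same is true if $u$ is H\"older continuous with exponent larger than $\frac13$, see \cite{CET,DR} and, for steady planar flows, \cite{VZ}. The condition $\mu\geq0$ is the local energy inequality of Duchon and Robert \cite{DR}, which is inherited by strong limits of viscous flows. One speaks of \emph{anomalous dissipation} when an admissible solution is not conservative.

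\medskip

For the time dependent equations the local energy inequality leaves a great deal of freedom. De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} showed by convex integration that it does not single out a unique bounded solution, in any dimension $d\geq2$, and H\"older continuous solutions which satisfy it strictly were constructed for $d=3$ in \cite{Is,DK}. The steady case was taken up by Choffrut and Sz\'ekelyhidi \cite{CS}. They proved that every smooth steady flow $u_0$ on $\T^d$, $d\geq 2$, is a weak limit of bounded steady weak solutions, whose speed can be any given smooth function larger than $|u_0|$. They also discovered that the planar problem is more constrained than the others. For H\"older continuous steady flows in three dimensions we refer to \cite{EPP}, and for recent flexibility results on regular planar flows to \cite{EH,EF}.

The construction of \cite{CS} gives no information on $\mu$. Two questions thus remain, and to our knowledge both were open. Can a steady planar flow exhibit anomalous dissipation? And does the $h$-principle of \cite{CS} survive in the plane once the local energy inequality is imposed? There is a structural reason why the usual scheme does not apply. In the plane the identities $\dv u=\dv (Hu)=0$ mean that $u$ and $Hu$ are the rotated gradients of two functions whose Jacobian vanishes. This constraint is preserved under weak convergence, hence there is no open set of subsolutions in which plane waves could be added.

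In this paper we answer both questions in the affirmative. We proceed as follows.

\medskip

\noindent (a) We show that a region where the fluid is at rest can bear an arbitrary bounded equilibrated stress, provided we fill it with eddies, cf.\ Proposition \ref{p:fill}. The eddies are exact potential flows in long and thin annuli, they obey Bernoulli's law, and their velocity and pressure are uniformly bounded.

\medskip

\noindent (b) Such a region behaves as a solid body. We can therefore guide a potential flow through channels of our choice, as long as the forces on the walls can be balanced by a bounded stress.

\medskip

\noindent (c) We design a channel which branches infinitely many times as it approaches a line, and we let the resulting jets merge across that line. This proves our main result.

\begin{Teo}\label{t:main}
There are an open rectangle $\Omega$, a compact set $E\subset\R$ of positive measure with $\{0\}\times E\subset\Omega$, a constant $c>0$ and a bounded weak solution of \eqref{e:euler} in $\Omega$ whose dissipation is
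\[
\mu=c\,\mathcal H^1\res(\{0\}\times E)\, .
\]
\end{Teo}

Channels which follow the streamlines of a given vector field lead instead to the following $h$-principle.

\begin{Teo}\label{t:h}
For every divergence free $v\in L^\infty(\T^2,\R^2)$ there are conservative weak solutions $(u_k,p_k)$ of \eqref{e:euler} on $\T^2$ such that $u_k\overset{*}{\rightharpoonup}v$ and
\[
\|u_k\|_\infty^2+\|p_k\|_\infty\leq C\|v\|_\infty^2\, ,
\]
where $C$ is an absolute constant.
\end{Teo}

In contrast with \cite{CS}, we do not prescribe $|u_k|$. Our solutions contain reversed flow at arbitrarily small scales. The next result shows that some degeneracy of this kind is necessary for dissipation.

\begin{Teo}\label{t:rigid}
Let $(u,p)$ be a weak solution in an open set $\Omega\subset\R^2$ whose dissipation $\mu$ is a signed Radon measure. Assume that $u\cdot e\geq c$ a.e., for some unit vector $e$ and some $c>0$. Then $\mu=0$, and $p$ and $u/|u|$ belong to $W^{1,r}_{loc}(\Omega)$ for some $r>2$.
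\end{Teo}

\begin{rem}[Continuous flows]
By Theorem \ref{t:rigid}, an admissible solution with continuous velocity can dissipate only on the set $\{u=0\}$. Away from stagnation points the exponent $\frac13$ therefore plays no role for admissible steady planar flows. No regularity of $|u|$ can be expected in Theorem \ref{t:rigid}, as shown by the shear flows $u=(U(y),0)$.
\end{rem}

\begin{rem}[The mechanism]
The loss of head in Theorem \ref{t:main} is an inviscid counterpart of the classical loss at a sudden enlargement of a pipe, cf.\ \cite[Section 5.15]{Ba}: mass and momentum are conserved when the jets merge, while energy is not. The infinite branching is essential, since a bounded solution does not dissipate on a hypersurface where its velocity and pressure have traces from both sides \cite{DIN}.
\end{rem}

\medskip

The plan of the paper is the following. In Section \ref{s:pot} we write the problem as a differential inclusion and state the filling result of (a), which is proved in Section \ref{s:fill}. Section \ref{s:h} contains the proof of Theorem \ref{t:h}. The branching channel is built in Section \ref{s:tree} and is used in Section \ref{s:main} to prove Theorem \ref{t:main}. Theorem \ref{t:rigid} is proved in Section \ref{s:rigid}, which can be read independently. Section \ref{s:q} lists some open problems.

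\section{Potentials and the differential inclusion}\label{s:pot}

We identify $(x,y)\in\R^2$ with $z=x+iy\in\C$ and we set
\[
\nabla^\perp\psi:=(\psi_y,-\psi_x)\,,\qquad
S\chi:=\begin{pmatrix}\chi_{yy}&-\chi_{xy}\\-\chi_{xy}&\chi_{xx}\end{pmatrix}\, .
\]
Both fields are divergence free. Conversely, a symmetric divergence free matrix field on a simply connected domain has the form $S\chi$, and $\chi$ is called its \emph{Airy function}. A conservative solution is the same as a triple $(u,\sigma,q)$ of divergence free fields with values in
\[
\K:=\left\{\left(u,\ u\otimes u+p\id,\ \left(\tfrac12|u|^2+p\right)u\right):\ u\in\R^2,\ p\in\R\right\}\, .
\]

\subsection{Potential flows}
Let $\psi$ be harmonic and let $H$ be a constant. Then $u=\nabla^\perp\psi$ and $p=H-\frac12|u|^2$ solve \eqref{e:euler}. We call this the \emph{potential flow} with stream function $\psi$ and head $H$. The Hessian of a local Airy function $\chi$ of $u\otimes u+p\id$ has eigenvalue $p$ in the direction $u$ and $p+|u|^2$ in the direction $iu$. In complex notation this reads $d(\nabla\chi)=H\,dz-\frac12u^2\,d\bar z$. In particular
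\begin{equation}\label{e:wall}
d(\nabla\chi)=p\,dz\qquad\text{along every curve on which $\psi$ is constant.}
\end{equation}
Assume now that $z=f(\zeta)$ is a conformal map, where $\zeta=\xi+i\eta$, and that $\psi\circ f=\eta$. If $f^*$ is a primitive of $1/f'$, then $u\circ f=1/\overline{f'}$ and we can take
\begin{equation}\label{e:conf}
(\nabla\chi)\circ f=Hf-\tfrac12\overline{f^*}\,,\qquad
\chi\circ f=\tfrac H2|f|^2-\tfrac12\re\int f^*f'\,d\zeta\, .
\end{equation}

\subsection{Filling a stress with eddies}
We denote by $\|\cdot\|$ the operator norm of a matrix. Theorems \ref{t:main} and \ref{t:h} both depend on the following statement.

\begin{prop}\label{p:fill}
Let $\omega\subset\R^2$ be a bounded open set, $M>0$, and let $\chi\in C^\infty(\omega)$ satisfy $\|S\chi\|\leq M$. Then there are $\varphi\in C^{1,1}(\R^2)$ and $\psi,\vartheta\in\Lip(\R^2)$ such that $\varphi,\nabla\varphi,\psi,\vartheta$ vanish outside $\omega$ and
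\[
(\nabla^\perp\psi,\ S\chi+S\varphi,\ \nabla^\perp\vartheta)\in\K\qquad\text{a.e. in }\omega\, .
\]
The corresponding velocity and pressure satisfy $|u|^2+|p|\leq CM$, where $C$ is an absolute constant.
\end{prop}

We will use without comment that the derivative of a Lipschitz map vanishes a.e.\ on each of its level sets. For instance $S\varphi$, $\nabla\psi$ and $\nabla\vartheta$ above vanish a.e.\ outside $\omega$.

\section{Proof of Proposition \ref{p:fill}}\label{s:fill}

\subsection{Modifications and their defect}
Let $\U$ be the open convex set of symmetric $2\times2$ matrices $\Sigma$ with $\|\Sigma\|<1$. We write $\gap\Sigma\in[0,2)$ for the difference between the largest and the smallest eigenvalue of $\Sigma\in\U$. Let $\K_0$ be the part of $\K$ where $|u|\leq3$ and $|p|\leq2$.

\begin{Def}
A \emph{stress} on a bounded open set $\omega$ is a smooth divergence free map $\sigma:\omega\to\U$. A \emph{modification} of $\sigma$ consists of an open set $R\subset\omega$ and of functions $\varphi\in C^{1,1}$ and $\psi,\vartheta\in\Lip$ with compact support in $\omega$ such that, if $\sigma':=\sigma+S\varphi$, then
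\begin{itemize}
\item[(a)] $\sigma'$ is a stress on $R$, and $\nabla\psi=\nabla\vartheta=0$ in $R$;
\item[(b)] $(\nabla^\perp\psi,\sigma',\nabla^\perp\vartheta)\in\K_0$ a.e.\ in $\omega\setminus R$.
\end{itemize}
The \emph{defect} of the modification is $\int_R\gap\sigma'$. For $\Sigma\in\U$ we denote by $\kappa(\Sigma)$ the infimum of the defects of all modifications of the constant stress $\Sigma$ on the unit square.
\end{Def}

The definition of $\kappa$ is modeled on Dacorogna's formula for the quasiconvex envelope \cite{Da}, and the way in which we will iterate modifications is the usual one in convex integration, cf.\ \cite{MS}. The notion of modification is invariant under rigid motions and under the scaling $(r^2\varphi(\cdot/r),r\psi(\cdot/r),r\vartheta(\cdot/r))$. A modification of $\sigma$ followed by a modification of $\sigma'$ on $R$ is again a modification of $\sigma$. Modifications on finitely many disjoint open rectangles in $\omega$ combine to one on $\omega$, after the boundaries of the rectangles are removed from $R$. Since the unit square can be filled, up to a set of arbitrarily small measure, by finitely many disjoint homothetic copies of any rectangle $\omega$, we have
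\begin{equation}\label{e:rect}
\kappa(\Sigma)|\omega|\leq\int_R\gap\sigma'\qquad\text{for every modification of $\Sigma$ on a rectangle $\omega$.}
\end{equation}
Clearly $0\leq\kappa\leq\gap$. The next two lemmas will imply that $\kappa$ vanishes identically.

\begin{lemma}\label{l:kappa}
The function $\kappa$ is locally Lipschitz, and it is convex on each segment of $\U$ whose direction is a matrix of rank one. Moreover, for every $\eps>0$, every stress $\sigma$ on $\omega$ has a modification with defect at most $\int_\omega\kappa(\sigma)+\eps$.
\end{lemma}

\begin{lemma}[A long eddy]\label{l:eddy}
Let $\Sigma=\diag(b,a)\in\U$ with $g:=b-a>0$. There is a constant $C=C(\Sigma)$ with the following property. For all sufficiently small $w>0$, setting $L:=w^{-2}$, there are a rectangle $\omega$, a set $Z\subset\omega$, a compact set $A\subset\omega$ and a modification of $\Sigma$ on $\omega$ with $R=\omega\setminus A$ such that
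\begin{gather}
|\omega|\leq CL\,,\qquad |Z|\leq C\,,\qquad C^{-1}wL\leq|A|\leq CwL\, ,\label{e:sizes}\\
\|\sigma'-\Sigma\|\leq Cw\ \text{ in }R\setminus Z\,,\qquad
\|\sigma'-\Sigma-3g\,e_1\otimes e_1\|\leq Cw\ \text{ a.e. in }A\setminus Z\, .\label{e:close}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:fill}]
We first show that $\kappa\equiv0$. By Lemma \ref{l:kappa} and Rademacher's theorem it suffices to consider a point $\Sigma$ at which $\kappa$ is differentiable and $g=\gap\Sigma>0$. After a rotation of the coordinates $\Sigma=\diag(b,a)$ with $b=a+g$. Let $\kappa_1$ be the derivative of $\kappa$ at $\Sigma$ in the direction $e_1\otimes e_1$. Since $\kappa(\Sigma-g\,e_1\otimes e_1)=\kappa(a\id)=0$, convexity gives $\kappa_1\geq0$.

Take the modification of Lemma \ref{l:eddy}. The integral of $\sigma'-\Sigma=S\varphi$ over $\omega$ vanishes, hence \eqref{e:sizes} and \eqref{e:close} give
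\[
\int_{R\setminus Z}(\sigma'-\Sigma)=-3g|A|\,e_1\otimes e_1+O(1)\, .
\]
Applying Lemma \ref{l:kappa} to $\sigma'$ on $R$, and then \eqref{e:rect}, we find that, as $w\to0$,
\[
\kappa(\Sigma)|\omega|\leq\int_R\kappa(\sigma')\leq\kappa(\Sigma)(|\omega|-|A|)-3g\kappa_1|A|+O(1)+o(wL)\, .
\]
We divide by $|A|\geq C^{-1}wL$. Since $wL\to\infty$, we obtain $\kappa(\Sigma)+3g\kappa_1\leq0$, and so $\kappa(\Sigma)=0$.

By the scaling $(u,p)\mapsto(tu,t^2p)$ we can assume that $M=\frac12$, so that $\sigma_0:=S\chi$ is a stress on $R_0:=\omega$. Using Lemma \ref{l:kappa} repeatedly, we modify $\sigma_{k-1}$ on $R_{k-1}$ with defect at most $1/k$. Adding up the first $k$ steps we get modifications $(R_k,\varphi_k,\psi_k,\vartheta_k)$ of $\sigma_0$, with $\sigma_k=\sigma_0+S\varphi_k$ and $R_k\subset R_{k-1}$. The sets $\U$ and $\K_0$ are bounded. Thus, along a subsequence, $\varphi_k\overset{*}{\rightharpoonup}\varphi$ in $W^{2,\infty}$ and $(\psi_k,\vartheta_k)\overset{*}{\rightharpoonup}(\psi,\vartheta)$ in $W^{1,\infty}$. No step after the $k$-th one changes anything in $\omega\setminus R_k$, hence the limit triple lies in $\K_0$ a.e.\ outside $R_\infty:=\bigcap_kR_k$. A.e.\ in $R_\infty$ we have $\nabla\psi=\nabla\vartheta=0$. Moreover the traceless part of $\sigma_k$ tends to $0$ in $L^1(R_\infty)$, so that $\sigma_0+S\varphi=p\id$ there, with $|p|\leq1$. The limit triple therefore lies in $\K_0$ a.e.\ in $R_\infty$ as well.
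\end{proof}

\subsection{Proof of Lemma \ref{l:kappa}}
Let $\Sigma=t\Sigma_1+(1-t)\Sigma_2$, where $\Sigma_1,\Sigma_2\in\U$ differ by a multiple of $\tau\otimes\tau$, $|\tau|=1$. On the unit square consider $\varphi(z)=r^2\rho(z)\theta(z\cdot i\tau/r)$, with $0\leq\rho\leq1$ a cut-off function and $\theta$ smooth and periodic. Then $S\varphi=\rho\,\theta''\,\tau\otimes\tau+O(r)$. For suitable $\rho,\theta$ and small $r$, the field $\Sigma+S\varphi$ is a stress which equals $\Sigma_1$ and $\Sigma_2$ on finite unions of disjoint squares of measure at least $t-\eps$ and $1-t-\eps$ respectively. Inserting almost optimal modifications in these squares and letting $\eps\to0$, we get $\kappa(\Sigma)\leq t\kappa(\Sigma_1)+(1-t)\kappa(\Sigma_2)$. The symmetric matrices have a basis of rank one elements. In such a basis $\kappa$ is separately convex and bounded, hence it is locally Lipschitz, see \cite{Da}.

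Next let $\sigma$ be a stress on $\omega$. Cover all of $\omega$, except for a set of measure $\eps$, by squares $Q$ of a grid of small side $r$, all contained in a compact subset of $\omega$ independent of $r$. If $z_Q$ is the center of $Q$, we can write $\sigma-\sigma(z_Q)=S\chi_Q$ in $Q$, with $|D^j\chi_Q|=O(r^{3-j})$ for $j\leq2$. Let $\rho_Q\in C^\infty_c(Q)$ be a standard cut-off function equal to $1$ on the concentric square $Q'$ of side $(1-\eps)r$. Then $S(\rho_Q\chi_Q)=O(r/\eps^2)$. For small $r$ the field $\sigma-\sum_QS(\rho_Q\chi_Q)$ is thus a stress, and it equals $\sigma(z_Q)$ on $Q'$. Inserting almost optimal modifications in the squares $Q'$ gives a defect of at most $\sum_Q\kappa(\sigma(z_Q))|Q|+C\eps$, with $C$ depending only on $|\omega|$. We conclude by the continuity of $\kappa$. \qed

\subsection{Proof of Lemma \ref{l:eddy}}
All constants below may depend on $\Sigma$, but not on $w$ and $L$. We fix an even function $\rho\in C_c^\infty((-1,1),[0,1])$ equal to $1$ on $[-\frac12,\frac12]$.

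\medskip

{\bf Step 1: a stress with a closed line of principal directions.} Choose $\delta>0$ with $a-g\delta>-1$, and $k_0\in C_c^\infty((0,\infty))$ such that
\[
-\delta\leq k_0''\leq1\,,\qquad k_0''\geq0\ \text{ on }[0,5]\,,\qquad k_0''=1\ \text{ on }[1,5]\, .
\]
Such a function is obtained by integrating a bump twice and multiplying by a slowly varying cut-off function. Extend $k_0$ by zero, put $k(x):=k_0(|x|-L)$ and
\[
\chi_0(x,y):=\tfrac12(ax^2+by^2)+g\,k(x)\rho(y/l)\, .
\]
Then $S\chi_0=\diag(b,a+gk''\rho(y/l))+O(1/l)$. We fix $l\geq4$ so large that $S\chi_0$ takes values in a compact subset of $\U$ independent of $L$. The derivatives of $\chi_0$ of each order $j\geq2$ are bounded independently of $L$. The second summand of $\chi_0$ has compact support in $\omega:=(-L-C,L+C)\times(-l,l)$, and it vanishes outside $Z:=\omega\cap\{|x|\geq L-1\}$.

Let $\Gamma$ be a smooth simple closed curve, symmetric with respect to both axes, formed by the segments $\{|x|\leq L+2,\ y=\pm1\}$ and by two caps of fixed shape in $\{L+2\leq|x|\leq L+4,\ |y|\leq1\}$. On $\Gamma$ we have $D^2\chi_0=\diag(P,b)$, where $P:=a+gk''\in[a,b]$, and $P=b$ on the caps. Therefore
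\begin{equation}\label{e:principal}
d(\nabla\chi_0)=P\,dz\qquad\text{along }\Gamma\, .
\end{equation}
Set $H:=a+2g$ and $V:=\sqrt{2(H-P)}\in[\sqrt{2g},2\sqrt g]$. Parametrize $\Gamma$ by $\gamma:\R\to\C$ with $\gamma(0)=-i$ and $|\gamma'|=1/V$. The period $\ell$ of $\gamma$ is comparable to $L$, its derivatives of each positive order are bounded independently of $L$, and
\begin{equation}\label{e:sym}
\gamma(\xi+\ell/2)=-\gamma(\xi)\,,\qquad\gamma(-\xi)=-\overline{\gamma(\xi)}\, .
\end{equation}
We call \emph{antiperiodic} a function which satisfies the first identity. An antiperiodic function has exactly one antiperiodic primitive, and the supremum of the latter is at most $\ell$ times that of the former. Let $\gamma^*$ be the antiperiodic primitive of $1/\gamma'$. Since $P\gamma'=H\gamma'-1/(2\overline{\gamma'})$ and $\nabla\chi_0$ is odd, \eqref{e:principal} gives
\begin{equation}\label{e:chi0}
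(\nabla\chi_0)\circ\gamma=H\gamma-\tfrac12\overline{\gamma^*}\, .
\end{equation}

\medskip

{\bf Step 2: the potential flow.} Let $\Phi$ be the inverse Fourier transform of $\rho$, normalized to have integral $1$. It is entire, real and even on $\R$, and rapidly decreasing uniformly in horizontal strips. All its moments of positive order vanish. Define
\[
f(\zeta):=\frac1w\int_\R\Phi\Big(\frac{\zeta-t}{w}\Big)\gamma(t)\,dt\, .
\]
Then $f$ is entire and satisfies \eqref{e:sym}. Differentiating $\gamma$ under the integral and using Taylor's formula, we get
\begin{equation}\label{e:f}
|f^{(j)}|\leq C_j\ \text{ on }\{|\eta|\leq2w\}\quad(j\geq1)\,,\qquad|f^{(j)}-\gamma^{(j)}|\leq C_jw^6\ \text{ on }\R\quad(j\geq0)\, .
\end{equation}
Let $\tilde f:=f$ for $|\eta|\leq w$ and $\tilde f(\zeta):=f(\xi\pm iw)+i(\eta\mp w)f'(\xi\pm iw)$ for $\pm\eta\geq w$. On $\{|\eta|\leq1\}$ the map $\tilde f$ is $C^{1,1}$, with bounded first and second derivatives, and it differs by $O(w)$ in $C^1$ from the tubular map $\gamma(\xi)+i\eta\gamma'(\xi)$. The curve $\Gamma$ has a tubular neighborhood of width independent of $L$. Hence there is a fixed $\eta_0>0$ such that, for small $w$, $\tilde f$ embeds $(\R/\ell\Z)\times[-\eta_0,\eta_0]$ in $\omega$, and its inverse has bounded first and second derivatives. We set $A:=f(\{|\eta|\leq w\})$, so that \eqref{e:sizes} holds.

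On $A$ we take the potential flow with stream function $\eta$ and head $H$. By \eqref{e:f} its speed is $V+O(w)\leq3$ and its pressure is $P+O(w)\in[-2,2]$. On $A\setminus Z$ we have $u=\pm2\sqrt g\,e_1+O(w)$ and $p=a+O(w)$, that is
\begin{equation}\label{e:onA}
u\otimes u+p\id=\Sigma+3g\,e_1\otimes e_1+O(w)\, .
\end{equation}
We extend the stream function by a constant to each of the two components of $\R^2\setminus A$. After subtracting the outer constant we obtain a Lipschitz function $\psi$ with compact support in $\omega$, and we set $\vartheta:=H\psi$.

Let $f^*$ be the antiperiodic primitive of $1/f'$. By uniqueness, $f^*$ satisfies also the second identity in \eqref{e:sym}. Since $f'(-\xi)=\overline{f'(\xi)}$, the function $\re(f^*f')$ is odd on $\R$, and its integral over a period vanishes. Thus \eqref{e:conf} defines a single valued Airy function $\chi_A$ of the flow on $A$. We normalize it by $\chi_A(f(0))=\chi_0(f(0))$.

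\medskip

{\bf Step 3: matching.} On the strip $\{|\eta|\leq w\}$ let $D:=(\chi_A-\chi_0)\circ f$ and $e:=(\nabla\chi_A-\nabla\chi_0)\circ f$, so that $D_\xi=\re(\bar ef')$ and $D_\eta=\re(i\bar ef')$. Comparing \eqref{e:conf} with \eqref{e:chi0} and using \eqref{e:f}, we see that on $\R$ the function $e$ and its $\xi$-derivatives are $O(w^6L)$. Hence $D=O(w^6L^2)=O(w^2)$ on $\R$. The derivatives of $e$ of each positive order are bounded on the strip. It follows that
\begin{equation}\label{e:D}
|\partial_\xi^jD(\xi,\pm w)|+|\partial_\xi^jD_\eta(\xi,\pm w)|\leq Cw\qquad\text{for }j=0,1,2\, .
\end{equation}
For $\pm\eta\geq w$ we define
\[
D(\xi,\eta):=\big(D(\xi,\pm w)+(\eta\mp w)D_\eta(\xi,\pm w)\big)\rho(\eta/\eta_0)\, .
\]
Then $\varphi_1:=D\circ\tilde f^{-1}$, extended by zero, is $C^{1,1}$ and has compact support in $\omega$. On $A$ we have $\chi_0+\varphi_1=\chi_A$. On $R=\omega\setminus A$ the function $\varphi_1$ is smooth, and $\|S\varphi_1\|\leq Cw$ by \eqref{e:D}. So $S(\chi_0+\varphi_1)$ is a stress on $R$ when $w$ is small. The functions $\varphi:=g\,k(x)\rho(y/l)+\varphi_1$, $\psi$ and $\vartheta$ give the required modification, and \eqref{e:close} follows from the last bound and \eqref{e:onA}. \qed

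\section{Proof of Theorem \ref{t:h}}\label{s:h}

By scaling we can assume $\|v\|_\infty=1$. The solutions which we construct will satisfy an absolute bound, and the weak$^*$ topology is metrizable on bounded sets. We are therefore free to replace $v$ by fields which approximate it in $L^1$.

Taking Fej\'er means and adding a small constant, we assume first that $v$ is a trigonometric polynomial with rational mean and $|v|\leq2$. On $\R^2$ we have $v=\nabla^\perp\Psi$, and $\Psi$ induces a real analytic map $\T^2\to\R/\alpha\Z$ for some $\alpha>0$. Its critical values form a compact null set, and $v=0$ a.e.\ on the preimage of that set. Hence $v$ is approximated in $L^1$ by the fields
\[
v\,\mathbf 1_{\{\Psi\in I\}}=\nabla^\perp(\Theta\circ\Psi)\,,\qquad\Theta'=\mathbf 1_I\, ,
\]
where $I\subset\R/\alpha\Z$ is a finite union of closed intervals of regular values. We fix such an $I$, which we also regard as a periodic subset of $\R$.

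For small $h$ choose disjoint open intervals of length $h$ in $I$ which cover it up to measure $O(h)$ per period, and let $t_j$ be their centers. Each component $\Gamma\subset\T^2$ of $\{\Psi=t_j\}$ is a closed curve, which we parametrize by a solution of $\gamma'=v(\gamma)/(8|v(\gamma)|)$. This is an analytic equation near the compact set $\Psi^{-1}(I)$. Thus $\gamma$ extends to a holomorphic map $f$ on a strip, and both the width of the strip and the bounds for the derivatives of $f$ are independent of $h$ and $\Gamma$. Moreover
\[
\Psi(f(\xi+i\eta))=t_j+\tfrac18\eta\,|v(\gamma(\xi))|+O(\eta^2)\, .
\]
For small $h$ the sets $f(\{|\eta|\leq h\})$ are therefore pairwise disjoint embedded annuli, and in each of them $\Psi-t_j$ has the sign of $\eta$.

In each annulus take the potential flow with stream function $\eta$ and head $32$. Its speed is $8+O(h)$ and its pressure vanishes on $\Gamma$. By \eqref{e:wall} it has an Airy function $\chi_\Gamma$ which vanishes on $\Gamma$ together with its gradient, and which is consequently single valued. With $\rho$ as in the proof of Lemma \ref{l:eddy}, the function $\chi_h:=\sum_\Gamma\rho(\eta/h)\chi_\Gamma$ is smooth on $\T^2$. Since $|D^j\chi_\Gamma|\leq Ch^{2-j}$ for $j\leq2$, we have $\|S\chi_h\|\leq C$ for small $h$, with $C$ absolute.

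Let $A_h$ be the union of the smaller annuli $f(\{|\eta|\leq h/2\})$. Let $v_h$ be the velocity of the potential flows in $A_h$, and $v_h=0$ elsewhere. Then $(v_h,S\chi_h,32v_h)\in\K$ in $A_h$. On $\R^2$ we have $v_h=\nabla^\perp\Psi_h$, where $\Psi_h$ is Lipschitz, differs from $\eta$ by a constant in each annulus, and outside $A_h$ is a step function of $\Psi$ with a jump $h$ at each $t_j$. Up to constants $\Psi_h\to\Theta\circ\Psi$ locally uniformly, and so $v_h\overset{*}{\rightharpoonup}v\,\mathbf 1_{\{\Psi\in I\}}$.

Finally divide $\T^2$ into open squares $Q$ of side at most $h$ and apply Proposition \ref{p:fill} to $\chi_h$ on each set $Q\setminus A_h$. Let $\varphi,\psi,\vartheta$ be the sums of the resulting functions. The three fields
\[
u_h:=v_h+\nabla^\perp\psi\,,\qquad S\chi_h+S\varphi\,,\qquad32v_h+\nabla^\perp\vartheta
\]
are divergence free, satisfy an absolute bound, and form a triple in $\K$ almost everywhere. They define a conservative solution. Since $\psi$ vanishes on the boundary of each square, $|\psi|\leq Ch$, and $u_h$ has the same weak$^*$ limit as $v_h$. \qed

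\section{A branching channel}\label{s:tree}

We will use the following consequence of separation of variables. If $h$ is bounded and harmonic in $(-\ell,\ell)\times(-1,1)$ and vanishes on the horizontal sides, then
\begin{equation}\label{e:decay}
|h|+|\nabla h|\leq Ce^{|x|-\ell}\sup|h|\qquad\text{for }|x|\leq\ell-1\, .
\end{equation}
All potential flows in this section and in the next one have head $\frac12$.

\subsection{Forks and bends}
Let $x_*>1$ and let $o:\R\to[1,\frac72]$ be smooth and nondecreasing, with $o=1$ for $x\leq0$ and $o=\frac72$ for $x\geq x_*$. Let $\iota:[1,\infty)\to[0,\frac52]$ be nondecreasing and smooth for $x>1$, with $\iota(x)=\sqrt{x-1}$ near $1$, $\iota=\frac52$ for $x\geq x_*$, and $\iota<o$. The \emph{model fork} is the smooth domain
\[
Y:=\{|y|<o(x)\}\setminus\{x\geq1,\ |y|\leq\iota(x)\}\, .
\]
Let $\psi_Y$ be the bounded harmonic function on $Y$ which equals $\pm1$ on the outer walls $\{y=\pm o(x)\}$ and $0$ on the inner wall $\{|y|=\iota(x)\}$. It is odd in $y$. By \eqref{e:decay} its velocity tends to $e_1$ and its pressure $p_Y=\frac12(1-|\nabla\psi_Y|^2)$ tends to $0$ in each of the three ends of $Y$. Walls are always oriented from left to right, unless otherwise stated.

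\begin{lemma}\label{l:fork}
We have
\begin{equation}\label{e:I}
I:=\int_{\{y=\iota(x)\}}p_Y\,dy=\int_{\{y=o(x)\}}p_Y\,dy\, .
\end{equation}
Moreover $o$ and $\iota$ can be chosen so that $I<0$.
\end{lemma}

\begin{proof}
Let $\chi$ be an Airy function of the flow which is even in $y$, so that $\chi_y=0$ on the axis. In the ends $\chi_{yy}\to1$. Hence $\chi_y\to1$ on the upper wall as $x\to-\infty$. By \eqref{e:wall}, the limit of $\chi_y$ on that wall as $x\to+\infty$ equals $1$ plus the second integral in \eqref{e:I}. If instead we follow the inner wall and then cross the upper outlet, we find $I+1$. This proves \eqref{e:I}.

Choose now $o$ and $\iota$ so that their graphs contain the long sides of a rectangle in $\overline Y$ of length $1$, width $\eps$ and slope $1$. By \eqref{e:decay}, for small $\eps$ we have $|\nabla\psi_Y|\geq1/(2\eps)$ on the middle half of these sides. Since $\iota$ is monotone, $2I=\frac52-\int_{\{y=\iota(x)\}}|\nabla\psi_Y|^2\,dy$ is negative for small $\eps$.
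\end{proof}

We fix a fork with $I<0$. We also fix a smooth nondecreasing function $s$ with $s=0$ for $x\leq0$ and $s=1$ for $x\geq1$. For $|\delta|\leq1$ the \emph{model bend} is $B_\delta:=\{|y-\delta s(x)|<1\}$. It carries the bounded harmonic function equal to $\pm1$ on its walls. These functions have uniformly bounded gradients.

A \emph{fork} of scale $r$ is a translate of $r(Y\cap\{0\leq x\leq x_*\})$, and a \emph{bend} of scale $r$ is a translate of $r(B_\delta\cap\{0\leq x\leq1\})$. We refer to both as \emph{joints}. A \emph{tube} of scale $r$ and aspect $\ell$ is a translate of $[-\ell r,\ell r]\times(-r,r)$.

\subsection{The channel and its flow}
Put $r_k:=2^{-k}$ and let $\lambda$ be a large constant. We start with a tube of scale $1$ and aspect $\lambda$ centered on the $x$-axis. For $k=0,1,2,\dots$ we then attach, to the right of each of the $2^k$ free outlets, the following parts, which are said to be of \emph{generation} $k$:
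\begin{itemize}
\item a fork of scale $r_k$;
\item at each of its two outlets a tube, a bend and another tube, all of scale $r_{k+1}$. The tubes have aspect $\lambda(k+2)$. The bend has $\delta=\pm2^{-k}$ and leads away from the axis of the fork.
\end{itemize}
The total horizontal length is finite, and we translate the construction so that it accumulates on the line $\{x=0\}$. The \emph{piece} of a joint is the union of the joint and of the adjacent halves of the neighboring tubes. We let $T$ be the interior of the union of all pieces. It is a simply connected subset of a rectangle $(x_0,0)\times(-7,7)$, where $\{x=x_0\}$ is the middle line of the first tube.

In generation $k$ the axis of each branch is displaced by $\pm d_k$, with $d_k:=3\cdot2^{-k}+\frac124^{-k}$, and
\begin{equation}\label{e:d}
d_j-\sum_{k>j}d_k=\tfrac134^{-j}\, .
\end{equation}
Behind each fork lies a \emph{wedge}, namely the region between the two families of branches which issue from it. The wedge is symmetric about the axis of the fork. If the fork has generation $j$, then at a point to the right of the fork, in generation $n\geq j$, the half width of the wedge is at least
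\begin{equation}\label{e:width}
\tfrac134^{-j}+2r_n\, .
\end{equation}
Indeed, it is at least $\frac52r_j$ if $n=j$, and at least $d_j-\sum_{j<k\leq n}d_k-r_{n+1}$ if $n>j$. In particular different branches are disjoint. The closure of $T$ meets $\{x=0\}$ in $\{0\}\times E$, where
\[
E:=\Big\{\sum_{k\geq0}\pm d_k\Big\}\,,\qquad|E|=\lim_{n\to\infty}2^{n+1}\sum_{k\geq n}d_k=12\, .
\]
By \eqref{e:d}, a wedge of generation $j$ ends in a gap $G$ of the Cantor set $E$, of length $|G|=\frac234^{-j}$.

We assign the values $\pm1$ to the two outermost walls of $T$. To the wall of a wedge we assign the mean of the values on the two outer walls of its fork. For each joint $J$ of scale $r$ we denote by $\psi_J$ the function which is obtained from the harmonic function of the model by the scaling $r\psi(\cdot/r)$, a translation and the addition of a constant, and which takes these values on the walls.

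\begin{lemma}\label{l:flow}
If $\lambda$ is large enough, there is a harmonic function $\psi_T$ on $T$, smooth in $\overline T\cap\{x<0\}$, which takes the assigned values on the walls and satisfies
\[
|\nabla\psi_T-\nabla\psi_J|\leq C16^{-k}\qquad\text{on the piece of each joint $J$ of generation $k$.}
\]
\end{lemma}

The proof is an application of the maximum principle and is given in the appendix. We fix such a $\lambda$.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{The forces on the wedges}
Let $p$ be the pressure of the potential flow defined by $\psi_T$, and let $\chi$ be its Airy function on $T$. By Lemma \ref{l:flow}, $\nabla\psi_T$ and $D^2\chi$ are bounded. In order to use Proposition \ref{p:fill} we have to extend $\chi$ to the wedges. We recall Whitney's theorem in the form given in \cite[Chapter VI]{St}. Let a function $\chi$ and a vector field, denoted by $\nabla\chi$, be given on a compact set $X$ and assume that, for all $z,z'\in X$,
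\begin{equation}\label{e:W}
|\nabla\chi(z')-\nabla\chi(z)|\leq C|z'-z|\,,\qquad|\chi(z')-\chi(z)-\nabla\chi(z)\cdot(z'-z)|\leq C|z'-z|^2\, .
\end{equation}
Then they are the restrictions of a function in $C^{1,1}(\R^2)\cap C^\infty(\R^2\setminus X)$ and of its gradient.

\begin{lemma}\label{l:whitney}
The function $\chi$ and its gradient extend continuously to $\overline T$ and satisfy \eqref{e:W} there.
\end{lemma}

\begin{lemma}\label{l:trace}
Let $m:=2/|E|=\frac16$ and $F:=m(1+2I)$. For each gap $G$ of $E$ there is a vector $J_G=(J_G^1,J_G^2)$, with $|J_G^1|\leq C|G|^2$ and $|J_G^2|\leq C|G|$, such that for all $y<y'$ in $E$
\[
\nabla\chi(0,y')-\nabla\chi(0,y)=F\,|E\cap(y,y')|\,e_2+\sum_{G\subset(y,y')}J_G\, .
\]
\end{lemma}

We first show how the theorem follows from these two lemmas.

\subsection{Conclusion of the proof}
Let $\Omega:=(x_0,1)\times(-8,8)$. Extend $\psi_T$ to $\Omega\cap\{x<0\}$ by the value on the adjacent wall. The extension is Lipschitz and its trace on $\{x=0\}$ is
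\[
-1+m\,|E\cap(-\infty,y)|\, .
\]
In fact, the two functions agree on the dense set $(-8,8)\setminus E$, because the gaps of generation less than $n$ divide both $|E|$ and the total flux $2$ into $2^n$ equal parts. We extend the trace to $\{x>0\}$ as a function of $y$ alone. This gives a Lipschitz function $\psi_0$ on $\Omega$. The divergence free field $u_0:=\nabla^\perp\psi_0$ equals $me_1$ a.e.\ in $(0,1)\times E$, and it vanishes a.e.\ outside the compact set
\[
X:=\overline T\cup([0,1]\times E)\, .
\]

We next extend $\chi$ to $X$. By Lemma \ref{l:whitney} and Whitney's theorem there is $\alpha\in C^{1,1}(\R)$ with $\alpha=\chi(0,\cdot)$ and $\alpha'=\chi_y(0,\cdot)$ on $E$. By Lemma \ref{l:trace}, $\alpha'$ agrees on $E$ with a Lipschitz function whose derivative is $F$ on $E$ and $J_G^2/|G|$ on each gap $G$. Hence $\alpha''=F$ a.e.\ in $E$. Since $|J^1_G|\leq C|G|^2$, there is a Lipschitz function which vanishes outside the gaps and has integral $J_G^1$ on each gap $G$. By Lemma \ref{l:trace} one of its primitives $\beta\in C^{1,1}(\R)$ equals $\chi_x(0,\cdot)$ on $E$. Note that $\beta'=\beta''=0$ a.e.\ in $E$. The function
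\[
\chi_+(x,y):=\alpha(y)+x\beta(y)+\tfrac12(F-m^2)x^2
\]
is $C^{1,1}$ on $[0,1]\times\R$ and agrees with $\chi$ to first order on $\{0\}\times E$. Moreover
\begin{equation}\label{e:right}
S\chi_+=u_0\otimes u_0+(F-m^2)\id\qquad\text{a.e. in }(0,1)\times E\, .
\end{equation}
We define $(\chi,\nabla\chi):=(\chi_+,\nabla\chi_+)$ on $[0,1]\times E$. Then \eqref{e:W} holds on $X$: to compare $z\in\overline T$ with $z'=(x',y')\in[0,1]\times E$ it suffices to pass through $(0,y')$, whose distance from both points is at most $|z-z'|$. We still denote by $\chi$ the Whitney extension. Its second derivatives agree with those of $\chi_+$ a.e.\ in $(0,1)\times E$.

Apply Proposition \ref{p:fill} to $\chi$ on $\omega:=\Omega\setminus X$, and let $\varphi,\psi,\vartheta$ be the resulting functions. The fields $u:=u_0+\nabla^\perp\psi$ and $S\chi+S\varphi$ are bounded and divergence free in $\Omega$. The second one has the form $u\otimes u+p\id$ a.e.\ in each of the sets $T$, $(0,1)\times E$ and $\omega$, which cover $\Omega$ up to a null set. So $(u,p)$ is a bounded weak solution. Its head is $H_-=\frac12$ in $T$ and, by \eqref{e:right}, $H_+=F-\frac12m^2$ in $(0,1)\times E$. Therefore
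\[
Hu=\big(H_-\mathbf 1_{\{x<0\}}+H_+\mathbf 1_{\{x>0\}}\big)\nabla^\perp\psi_0+\nabla^\perp\vartheta\, ,
\]
and, since $\partial_y\psi_0(0,\cdot)=m\mathbf 1_E$,
\[
\mu=m(H_--H_+)\,\mathcal H^1\res(\{0\}\times E)\, .
\]
Finally $I<0$ gives $H_+<F<m<H_-$. \qed

\subsection{Proof of Lemma \ref{l:whitney}}
If two points of $\overline T\cap\{x<0\}$ are joined by a curve of length $\ell$ in this set, then the left hand sides of \eqref{e:W} are bounded by $C\ell$ and $C\ell^2$. Bounds of this form add up along a finite chain of points, with $\ell$ equal to the total length and with a constant which does not depend on the number of links. Let now $z,z'\in\overline T\cap\{x<0\}$, with $z$ to the left of $z'$. Starting from $z'$ we can move to the left inside $\overline T$, along a curve of bounded slope, until we reach the abscissa of $z$: we move horizontally when possible, and otherwise along the wall of a bend or an outer wall of a fork. We then move vertically to $z$, crossing finitely many branches and wedges. It is thus enough to prove \eqref{e:W} for two points $z_\pm$ on the wall of a wedge which are mirror images in its axis, with $z_+$ above $z_-$. The continuous extension to $\overline T$ then follows.

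Let $j$ be the generation of the wedge and let $W$ be the arc of its wall which runs from $z_-$, around the tip, to $z_+$. If $z_\pm$ lie on the fork which creates the wedge, then $W$ has length at most $C|z_+-z_-|$ and we are done. Otherwise they lie in a generation $n\geq j$ and \eqref{e:width} applies. With $z_0:=\frac12(z_++z_-)$, formula \eqref{e:wall} and an integration by parts give
\begin{align}
\nabla\chi(z_+)-\nabla\chi(z_-)&=\int_Wp\,dz\, ,\label{e:force}\\
\chi(z_+)-\chi(z_-)-\tfrac12\big(\nabla\chi(z_+)+\nabla\chi(z_-)\big)\cdot(z_+-z_-)&=-\int_Wp\,(z-z_0)\cdot dz\, .\label{e:torque}
\end{align}
Let $p_0$ be the function which, on the piece of each joint $J$, equals the pressure of $\psi_J$. The pieces of generation $k$ contain a portion of $W$ of length at most $C(k+2)r_k\leq C$. Hence Lemma \ref{l:flow} gives
\begin{equation}\label{e:p0}
\int_W|p-p_0|\,d\mathcal H^1\leq C16^{-j}\, .
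\end{equation}
On $W$ the function $p_0$ is even under the reflection, which reverses the orientation of $W$. Therefore $\int_Wp_0\,dx=0$ and $\int_Wp_0\,(z-z_0)\cdot dz=0$. By \eqref{e:p0} and \eqref{e:width}, the first component of \eqref{e:force} and the quantity \eqref{e:torque} are bounded by $C16^{-j}\leq C|z_+-z_-|^2$.

It remains to estimate $\int_Wp_0\,dy$, which is twice the integral over the upper half of $W$. The latter consists of the upper inner wall of a fork of generation $j$, of one lower outer wall of a fork in each subsequent generation, and of walls of tubes and bends. By Lemma \ref{l:fork} the first fork contributes $r_jI$, and a complete fork of generation $k>j$ contributes $-r_kI$. The tubes contribute nothing, and a bend of generation $k$ contributes $O(4^{-k})$. Thus
\[
\int_Wp_0\,dy=2I\Big(r_j-\sum_{j<k\leq n}r_k\Big)+O(r_n+4^{-j})=O(r_n+4^{-j})\, .
\]
By \eqref{e:width} and \eqref{e:p0}, the second component of \eqref{e:force} is bounded by $C|z_+-z_-|$. These estimates imply \eqref{e:W} for the pair $z_\pm$. \qed

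\subsection{Proof of Lemma \ref{l:trace}}
Let $J_G$ be the increment of $\nabla\chi(0,\cdot)$ across the gap $G$. It is the limit of \eqref{e:force} as $z_\pm$ approach $\{x=0\}$, so the previous proof gives the bounds on $J_G^1$ and $J^2_G$.

Let $\{x=x_n\}$ be the middle line of the tubes which precede the forks of generation $n\geq1$. It meets $2^n$ tubes, which are separated by the wedges of generation less than $n$. By Lemma \ref{l:flow} and \eqref{e:decay}, on this line the velocity in the tubes tends uniformly to $e_1$, and the pressure to $0$, as $n\to\infty$. The increment of $\nabla\chi$ across each tube is therefore $2r_ne_2+o(r_n)$. Consider next the wedge which ends in $G$. Arguing as in the previous proof for the part of its wall to the right of $x_n$, we find that the increment of $\nabla\chi$ across the wedge is
\[
J_G+2I\sum_{k\geq n}r_k\,e_2+O(4^{-n})=J_G+4Ir_ne_2+O(4^{-n})\, .
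\]
Let $z_n,z_n'$ be the centers of the two tubes on $\{x=x_n\}$ whose branches lead to $(0,y)$ and $(0,y')$. If $N_n\leq2^n$ is the number of wedges between them, then
\[
\nabla\chi(z_n')-\nabla\chi(z_n)=2N_nr_n(1+2I)\,e_2+\sum J_G+o(1)\, ,
\]
where the sum is over the gaps $G\subset(y,y')$ of generation less than $n$. Since $N_nr_n\to|E\cap(y,y')|/|E|$, the lemma follows by letting $n\to\infty$. \qed

\section{Proof of Theorem \ref{t:rigid}}\label{s:rigid}

We use the stream function as an independent variable, as in the classical work of Dubreil-Jacotin \cite{DJ}. One component of the momentum equation then becomes the Euler--Lagrange equation of a convex integral, and the other one has the form of its inner variation equation. The comparison between the two forces Bernoulli's law.

\subsection{Change of variables}
The statement is local and we can assume $e=e_1$. In a square write $u=\nabla^\perp\psi$, with $\psi$ Lipschitz and $\psi_y\geq c$. The map $(x,y)\mapsto(x,\psi(x,y))$ is bi-Lipschitz onto an open set. Its inverse $(x,s)\mapsto(x,h(x,s))$ satisfies $h_x=u_2/u_1$ and $h_s=1/u_1$. In particular $0<c_1\leq h_s\leq c_2$ for some constants. From now on all functions are expressed in the variables $(x,s)$. For a locally integrable field $A$ and a compactly supported Lipschitz function $\phi$,
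\[
\int A\cdot\nabla\big(\phi(x,\psi)\big)\,dx\,dy=\int\big(A_1h_s\,\phi_x+(A_2-A_1h_x)\,\phi_s\big)\,dx\,ds\, .
\]
The two momentum equations thus become $\partial_xu_2+\partial_sp=0$ and $\partial_x(u_1+ph_s)-\partial_s(ph_x)=0$, whereas \eqref{e:mu} says that $\nu:=\partial_xH$ is the push-forward of $-\mu$.

The function $W(P,Q):=(1+P^2)/(2Q)$ has positive definite Hessian on $\{Q>0\}$, and $DW(\nabla h)=(u_2,-\frac12|u|^2)$. Set
\[
B:=(u_2,p)=DW(\nabla h)+He_2\,,\qquad\mathcal L:=W(\nabla h)+Hh_s\, .
\]
Since $\mathcal L-h_xu_2=u_1+ph_s$, the momentum equations read
\begin{equation}\label{e:two}
\dv B=0\,,\qquad\partial_x\mathcal L=\dv(h_xB)\, .
\end{equation}

\subsection{Absence of dissipation}
For $t>0$ write $g^t(x,s):=g(x+t,s)$ and $\Delta_tg:=(g^t-g)/t$. The convexity of $W$ gives
\begin{equation}\label{e:convex}
B\cdot\nabla\Delta_th+h_s^t\,\Delta_tH\ \leq\ \Delta_t\mathcal L\ \leq\ B^t\cdot\nabla\Delta_th+h_s\,\Delta_tH\, .
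\end{equation}
Let $\phi\geq0$ be a test function. The quotients $\Delta_th$ are uniformly bounded and converge a.e.\ to $h_x$, and $B^t\to B$ in $L^1_{loc}$. By \eqref{e:two}, the three integrals
\[
\int\phi\,B\cdot\nabla\Delta_th\,,\qquad\int\phi\,\Delta_t\mathcal L\,,\qquad\int\phi\,B^t\cdot\nabla\Delta_th
\]
all converge to $-\int h_xB\cdot\nabla\phi$ as $t\to0$. Hence \eqref{e:convex} implies
\begin{equation}\label{e:signs}
\limsup_{t\to0}\int\phi\,h_s^t\,\Delta_tH\leq0\leq\liminf_{t\to0}\int\phi\,h_s\,\Delta_tH\, .
\end{equation}
Let $\nu=\nu^+-\nu^-$ be the Jordan decomposition. Since $\Delta_tH$ is an average of translates of $\nu$, we have $\int\phi\,\Delta_tH\to\int\phi\,d\nu$ and $\limsup_{t\to0}\int\phi\,(\Delta_tH)^\pm\leq\int\phi\,d\nu^\pm$. Inserting in \eqref{e:signs} the inequalities
\[
h_s\Delta_tH\leq c_1\Delta_tH+(c_2-c_1)(\Delta_tH)^+\,,\qquad h^t_s\Delta_tH\geq c_1\Delta_tH-(c_2-c_1)(\Delta_tH)^-\, ,
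\]
we obtain $c_1\nu^-\leq c_2\nu^+$ and $c_1\nu^+\leq c_2\nu^-$. The measures $\nu^\pm$ are mutually singular, so both vanish. Thus $\mu=0$.

\subsection{Regularity}
Locally $H$ is now a function of $s$ alone, and \eqref{e:two} gives $\dv\Delta_t(DW(\nabla h))=0$. The values of $\nabla h$ lie in a compact convex subset of $\{Q>0\}$. The bounded functions $\Delta_th$ therefore solve linear equations in divergence form whose ellipticity constants do not depend on $t$. By Caccioppoli's inequality and Meyers' higher integrability theorem \cite{Me}, their gradients are bounded in $L^r_{loc}$ for some $r>2$, which depends only on $c$ and $\|u\|_\infty$. Hence $\partial_x\nabla h\in L^r_{loc}$. It follows that $u_2/u_1=h_x\in W^{1,r}_{loc}$, and that
\[
\partial_xp=\partial_x\big(W_Q(\nabla h)\big)\,,\qquad\partial_sp=-\partial_x\big(W_P(\nabla h)\big)
\]
belong to $L^r_{loc}$. Since $W^{1,r}_{loc}$ is invariant under bi-Lipschitz changes of variables, the proof is complete. \qed

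\section{Some open questions}\label{s:q}

There is a range of situations between Theorem \ref{t:main} and Theorem \ref{t:rigid} which our arguments do not reach. The eddies of Proposition \ref{p:fill} are bounded by vortex sheets, while the change of variables of Section \ref{s:rigid} needs a preferred direction.

\begin{Q}
Can an admissible steady planar flow with continuous velocity dissipate energy on its stagnation set? Can a bounded admissible flow dissipate energy if $|u|$ is bounded away from zero?
\end{Q}

In our example the head drops by a jump along almost every streamline which crosses the domain. It is natural to ask whether it can also decrease gradually.

\begin{Q}
Which nonnegative measures are the dissipation of a bounded steady planar flow? In particular, can $\mu$ be nonzero and absolutely continuous with respect to the Lebesgue measure?
\end{Q}

Finally, an admissible solution on $\T^2$ is automatically conservative, because $\mu$ has total mass zero. In Theorem \ref{t:main} the energy is supplied through the boundary.

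\begin{Q}
Is there a bounded steady flow on $\T^2$, driven by a smooth force, which satisfies the corresponding local energy inequality strictly?
\end{Q}

\appendix

\section{Proof of Lemma \ref{l:flow}}

In this proof the constants do not depend on $\lambda$. For a tube $\tau$ let $r_\tau$ be its scale, $\ell_\tau\geq\lambda$ its aspect and $\bar\psi_\tau$ the affine function of $y$ which takes the assigned values on its walls. The \emph{core} of $\tau$ is the set of its points at distance at most $2r_\tau$ from its middle line. If $J$ is a joint adjacent to $\tau$, then $|\psi_J-\bar\psi_\tau|\leq Cr_\tau$ on $\tau$, and \eqref{e:decay} gives
\begin{equation}\label{e:model}
|\psi_J-\bar\psi_\tau|\leq Cr_\tau e^{-\ell_\tau}\qquad\text{on the core of }\tau\, .
\end{equation}

Let $T_n$ be the channel formed by the whole first tube and by the generations $0,\dots,n$. Let $\psi_n$ be the harmonic function on $T_n$ which takes the assigned values on the walls and equals the corresponding $\bar\psi_\tau$ on the inlet and on the outlets. Denote by $a$ the maximum of $|\psi_n-\bar\psi_\tau|/r_\tau$ over the cores of the finitely many tubes of $T_n$.

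On the piece of a joint $J$ the function $\psi_n-\psi_J$ is harmonic and vanishes on the walls. By the maximum principle and \eqref{e:model} it is bounded there by $C(a+1)$ times the scale of $J$. On the outer halves of the first and of the last tubes, which belong to no piece, the maximum principle gives $|\psi_n-\bar\psi_\tau|\leq ar_\tau$. Hence $|\psi_n-\bar\psi_\tau|\leq C(a+1)r_\tau$ on every tube, and by \eqref{e:decay}
\begin{equation}\label{e:core}
|\psi_n-\bar\psi_\tau|\leq C(a+1)r_\tau e^{-\ell_\tau}\qquad\text{on the core of }\tau\, .
\end{equation}
In particular $a\leq Ce^{-\lambda}(a+1)$, so that $a\leq1$ if $\lambda$ is large.

The tubes adjacent to a joint $J$ of generation $k\leq n$ have aspect at least $\lambda(k+1)$. By \eqref{e:model}, \eqref{e:core} and the maximum principle, $|\psi_n-\psi_J|\leq Cr_ke^{-\lambda(k+1)}$ on the union of the piece of $J$ and of the cores of these tubes. After rescaling by $r_k^{-1}$ the walls of all pieces are uniformly smooth. The interior and boundary estimates for harmonic functions, cf.\ \cite[Chapter 6]{GT}, then give
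\[
|\nabla\psi_n-\nabla\psi_J|\leq Ce^{-\lambda(k+1)}\qquad\text{on the piece of }J\, ,
\]
together with bounds for the higher derivatives which are independent of $n$. We take $\lambda\geq\log16$ and let $n\to\infty$ along a subsequence. \qed

\end{document}
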